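\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cC{{\mathscr C}}
\newcommand\cF{{\mathscr F}}
\newcommand\GG{\Gamma}
\newcommand\UU{\Upsilon}
\newcommand\Sg{\Sigma}
\newcommand\gm{\gamma}
\newcommand\wh{\widehat}
\newcommand\ssm{\smallsetminus}
\newcommand\dd{\partial}
\newcommand\out{\operatorname{Out}}
\newcommand\inn{\operatorname{inn}}
\newcommand\cl[1]{\overline{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title{An elementary proof of the congruence subgroup property\\ for hyperelliptic mapping class groups}
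\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Boggi's theorem that the level $2$ subgroup of a hyperelliptic mapping class group has the same
$\cC$-congruence and pro-$\cC$ completions whenever the point-pushing subgroups do. This covers the class of all finite groups and the class of
$2$-groups, for closed as well as punctured surfaces. The closed case has so far required procongruence curve complexes or combinatorial
anabelian geometry. Here it follows from a parity count in finite coverings and one Fox derivative.
Boggi also states a weak form of the theorem for punctured surfaces and every class $\cC$ containing $\Z/2$. We prove it in genus $1$, but
in higher genus only under an additional hypothesis. The original argument derives this hypothesis from a lemma which we show to be false.
\end{abstract}

\section{Introduction}\label{intro}
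Let $S_{g,n}$, for $2g-2+n>0$, be the complement of $n$ points in a closed oriented surface $S_g$ of genus $g$. Let $\Pi_{g,n}$ be its
fundamental group and $\GG_{g,n}$ its pure mapping class group. For $g\geq 1$, fix a hyperelliptic involution $\iota$ of $S_g$, with fixed points
$w_0,\ldots,w_{2g+1}$. The \emph{hyperelliptic mapping class group} $\UU_{g,n}$ consists of the elements of $\GG_{g,n}$ which commute with $\iota$
once the punctures are filled in. For $g\leq 2$, it is all of $\GG_{g,n}$. We write $\UU_{g,n}(2)$ for the kernel of its action on $H_1(S_g,\F_2)$.

Throughout the paper, $\cC$ is a class of finite groups which contains $\Z/2$ and is closed under subgroups, quotients and extensions. The main
examples are the class $\cF$ of all finite groups and the class $(2)$ of $2$-groups. The pro-$\cC$ completion of a group $G$ is denoted by $G^\cC$.

\begin{definition}\label{conditions}
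The \emph{$\cC$-congruence completion} $\check{G}^\cC$ of a subgroup $G$ of $\GG_{g,n}$ is the closure of its image in the profinite group
$\out(\Pi_{g,n}^\cC)$. In particular, the point-pushing subgroup $\Pi_{g,k}$ of $\GG_{g,k+1}$ has a completion $\check\Pi_{g,k}^\cC$.
For fixed $g$, we consider two conditions on $\cC$:
\begin{itemize}
\item[(H)] $\check\Pi_{g,k}^\cC\equiv\Pi_{g,k}^\cC$, for all $k\geq 0$ with $2g-2+k>0$.
\item[(Z)] For $0\leq k\leq 2g+1$, the involution $\iota$ fixes no nontrivial element of $\check\Pi_{g,k}^\cC$. Here $g\geq 2$, the punctures are
$w_0,\ldots,w_{k-1}$ and the base point is $w_k$.
\end{itemize}
\end{definition}

Condition (H) holds for $\cF$ and $(2)$ (Corollary~\ref{epi}). For $g\geq2$, it implies (Z) (Lemma~\ref{involution}). We will prove:

\begin{theorem}\label{main}Let $g\geq 1$ and $2g-2+n>0$.
\begin{enumerate}
\item Let $n\geq 1$. If $g=1$, or if \textup{(Z)} holds, the identity of $\UU_{g,n}(2)$ extends to an epimorphism
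$\check\UU_{g,n}(2)^\cC\twoheadrightarrow\UU_{g,n}(2)^\cC$.
\item If \textup{(H)} holds, for instance if $\cC=\cF$ or $(2)$, it extends to an isomorphism $\check\UU_{g,n}(2)^\cC\cong\UU_{g,n}(2)^\cC$.
The case $n=0$ is included.
\end{enumerate}
\end{theorem}

The subgroup $\UU_{g,n}(2)$ is open for the $\cC$-congruence topology and is residually a $2$-group (cf.\ \cite{Paris}). The two conclusions
are therefore the weak and the standard $\cC$-congruence subgroup properties of \cite{CT}.

Item (ii) is item (ii) of Theorem~1.4 in \cite{CT}, at full strength. \emph{Item (i) falls short of item (i) of that theorem}, which is stated without
condition (Z). In \cite{CT}, this condition is Lemma~6.6. It is deduced there from Lemma~6.7, which is false (cf.\ Section~\ref{open}).
For $g\geq 2$ and a general class, such as that of solvable groups, we can neither prove nor disprove the unconditional statement.

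For $\cC=\cF$, the congruence subgroup property is due to Diaz, Donagi and Harbater in genus $0$ (\cite{DDH}, see also \cite{McR}), to Asada
in genus $1$ (\cite{Asada}, see also \cite{BER}) and to Boggi for $\UU_{g,n}$ with $n\geq 1$ \cite{hyp}. Hoshi and Iijima treated $\cC=(2)$ in
genus $1$ \cite{HI}. The difficult case is $n=0$. There, one has to show that an element which acts trivially on $\Pi_{g,0}^\cC$ has a lift which acts
trivially on $\Pi_{g,1}^\cC$. Hoshi and Mochizuki obtained this from their combinatorial anabelian geometry \cite{HM}. Boggi
obtained it from a description of the centralizers of profinite multitwists, which rests on the procongruence curve complex and on a Magnus property for
profinite surface groups \cite{faith,BZ,CT}. The later papers \cite{Kent} and \cite{sym} quote this step.

We replace these theories by Lemma~\ref{fixed} and Proposition~\ref{centralizer}. As in Corollary~4.5 of \cite{CT}, the starting point is that the
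element in question commutes with the point-pushing maps. We do not compute their centralizers in the mapping class group. We compute
their fixed subgroups in the surface group, which is much easier. It follows that each standard generator is sent to a word in itself and the boundary loop,
and a single commutation relation then determines the word.

The other ideas are known, and we only arrange them economically. The induction on punctures, Corollary~\ref{epi} and the doubling map in genus $1$
come from \cite{Asada}. The section given by a collar is used in \cite{Kent} and \cite{CT} to recover a theorem of Matsumoto \cite{Matsumoto}.
The idea of puncturing at the fixed points of $\iota$ and exploiting its centralizer comes from \cite{hyp}. Dehn twists are detected on the homology of
finite coverings in \cite{faith}. No result of \cite{CT} is used.

Sections~\ref{fixedsection} and~\ref{pushing} contain the new argument. Section~\ref{adding} treats the addition of a puncture and the pure braid groups.
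Theorem~\ref{main} is proved in Section~\ref{proofs}.

\section{Fixed subgroups in pro-$\cC$ surface groups}\label{fixedsection}

\subsection{Notation and standard facts}
For a finitely generated group $G$, let $\wh G$ be its profinite completion and put
\[R(G):=\ker(\wh G\to G^\cC).\]
A homomorphism $G\to G'$ carries $R(G)$ into $R(G')$. We often denote an element and its images by the same letter. If $G=AB$ for subgroups $A$ and $B$,
then by compactness each element of $\wh G$ is the product of an element of $\wh A$ and one of $\wh B$.

An action, or outer action, of $G$ on a finitely generated group $\Pi$ extends to one of $\wh G$ on $\Pi^\cC$.
Item (i) of Theorem~\ref{main} says that the kernel of the outer action of $\wh\UU_{g,n}(2)$ on $\Pi_{g,n}^\cC$ is contained in $R(\UU_{g,n}(2))$.
Item (ii) says that the two are equal.

Besides right exactness of completions, we use the following facts. They also hold for the class $(p)$ of $p$-groups.
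\begin{itemize}
\item[(A)] If $N$ is normal in $G$ and $G/N\in\cC$, then $N^\cC$ is an open normal subgroup of $G^\cC$ (\cite{RZ}, Sections~3.1 and~3.2).
If $N$ is a retract of $G$, then $N^\cC$ is a retract of $G^\cC$.
\item[(B)] If $\Pi$ is the fundamental group of an oriented surface of negative Euler characteristic, every open subgroup of $\Pi^\cC$ has trivial
centralizer (\cite{MT}, Proposition~1.4). Hence an automorphism $f$ which is the identity on an open normal subgroup is the identity, since each
$x^{-1}f(x)$ centralizes that subgroup.
\item[(C)] The automorphisms of $G^{(p)}$ which act trivially on $H_1(G,\F_p)$ form a pro-$p$ group (\cite{RZ}, Lemma~4.5.5).
\end{itemize}

For discrete mapping class groups we refer to \cite{FM}. By a \emph{bordered surface} we mean a connected oriented surface $\Sg$ of finite type, with exactly
one boundary circle and possibly punctures, whose fundamental group $F$ is nonabelian. The base point lies on $\dd\Sg$, and $u\in F$ is the boundary loop.
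The group $\GG(\Sg)$ of mapping classes which fix each puncture and each boundary point acts on $F$ and fixes $u$. The boundary twist $\tau$ is central and acts as
$\inn u$. Collapsing the boundary to a puncture amounts to dividing $\GG(\Sg)$ by $\langle\tau\rangle$.

Since $F$ embeds in the centerless group $F^{(p)}$, a power $\tau^j$, for $j\in\wh\Z$, acts trivially on $F^{(p)}$ exactly when $j$ vanishes in $\Z_p$. Therefore:
\begin{equation}\label{tau}
\tau^j\mbox{ acts trivially on }F^\cC\iff\mbox{it does so on }F^{(p)}\mbox{ whenever }\Z/p\in\cC\iff j\in R(\Z).
\end{equation}

For an interior point $x$ of a surface $S$ of negative Euler characteristic, bordered or not, the Birman exact sequence identifies the kernel of
$\GG(S\ssm x)\to\GG(S)$ with the point-pushing subgroup $\pi_1(S,x)$. The conjugation action of $\GG(S\ssm x)$ on this subgroup is its natural action on $\pi_1(S,x)$.

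\subsection{Dehn twists}
Suppose that $\Sg$ has genus at least $2$, and let $x\in F$ be a nonseparating simple loop. A regular neighborhood of $x\cup\dd\Sg$ is a pair of pants
with fundamental group $\langle x,u\rangle$. Let $c,c'$ be its two boundary curves other than $\dd\Sg$, and put $\phi_x:=\tau_c\tau_{c'}^{-1}$. This
product of Dehn twists pushes the boundary along $x$, and it fixes both $x$ and $u$. Bars denote closures in $F^\cC$.

\begin{lemma}\label{fixed}Let $\Sg$ be a bordered surface.
\begin{enumerate}
\item The fixed subgroup of $\tau$ in $F^\cC$, that is, the centralizer of $u$, is $\cl{u}$.
\item If $\Sg$ has genus at least $2$, the fixed subgroup of $\phi_x$ in $F^\cC$ is $\cl{x,u}$.
\end{enumerate}
\end{lemma}

Item (i) is classical (cf.\ \cite{HR}), but one argument proves both.

\begin{proof}In case (i), let $N$ be a collar of $\dd\Sg$ and $\phi:=\tau$. In case (ii), let $N$ be the above pair of pants and $\phi:=\phi_x$.
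Let $Q$ be the closure of $\Sg\ssm N$. In case (ii), it is connected of positive genus.

Let $\gm\in F^\cC$ be fixed by $\phi$, and let $M_0$ be a characteristic subgroup of $F$ with $F/M_0\in\cC$. It is enough to show that the image of $\gm$ in
$F/M_0$ lies in that of $\pi_1(N)$. Put $M_{i+1}:=[M_i,M_i]M_i^2$, and let $Y_1\to Y_0\to\Sg$ be the coverings given by $M_1$ and $M_0$.
Choose $\gm'\in F$ with the same image as $\gm$ in $F/M_2$, and let $\omega$ be its lift to a path starting at the base point of $Y_1$.

By a \emph{curve} of $Y_i$ we mean a component of the preimage of $N\cap Q$. All curves of $Y_1$ have the same degree $d$ over $\Sg$. Indeed, $M_1$ is
characteristic and, in case (ii), the nonseparating curves $c$ and $c'$ are related by a homeomorphism. So $\phi^d$ lifts to a product of single twists,
one about each curve of $Y_1$. Since $\phi^d(\gm')\gm'^{-1}\in M_2$, we obtain
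\[\sum_{\tilde c}(\omega\cdot\tilde c)\,[\tilde c]=0\qquad\mbox{in }H_1(Y_1,\F_2),\]
where $\tilde c$ runs over the curves of $Y_1$. Thus the union $X$ of the curves which $\omega$ crosses an odd number of times bounds a subsurface
disjoint from $\dd Y_1$. Every component of the preimage of $N$ meets $\dd Y_1$. Hence $X$ is the disjoint union of the boundaries of some components $V$ of
the preimage of $Q$.

Each such $V$ has an even number of boundary curves over any given curve of $Y_0$. To see this, let $V_0$ be its image in $Y_0$. The covering $V\to V_0$ is regular,
and its group is the image of $H_1(V_0,\F_2)$ in $H_1(Y_0,\F_2)$. This image has dimension at least $2$: in case (i) because $V_0$ is a deformation retract of
$Y_0$, and in case (ii) because $V_0$ has positive genus. It acts transitively, with cyclic stabilizers, on the curves of $V$ over a boundary curve of $V_0$,
so their number is even.

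Let $N_0\subset Y_0$ be the component over $N$ which contains the base point. We have shown that $X$ has an even number of curves over the frontier of $N_0$.
So the projection of $\omega$ to $Y_0$ crosses this frontier an even number of times, and ends in $N_0$. This means that $\gm'\in M_0\,\pi_1(N)$.
\end{proof}

\begin{corollary}\label{epi}Let $\Sg$ be a bordered surface, and let $\Pi:=\pi_1(S,x)$ for a surface $S$ of negative Euler characteristic without boundary.
\begin{enumerate}
\item An element of $\wh\GG(\Sg)$ which acts on $F^\cC$ by an inner automorphism acts as $\tau^j$, for some $j\in\wh\Z$.
\item If pushing along $\gm\in\wh\Pi$ is trivial in $\out(\pi_1(S\ssm x)^\cC)$, then $\gm\in R(\Pi)$.
\item Condition \textup{(H)} holds for $\cF$ and $(2)$.
\end{enumerate}
\end{corollary}

\begin{proof}(i): The element fixes $u$, so (i) of Lemma~\ref{fixed} applies.

(ii): Take for $\Sg$ the complement in $S$ of an open disc about $x$. By (i), a lift of $\gm$ to $\wh\GG(\Sg)$ acts as a power of $\inn u$. It thus acts trivially on
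the quotient $\Pi^\cC$ of $F^\cC$. It also acts there as $\inn\gm$, and we conclude by (B).

(iii): By (ii), we need only check that $\check\Pi_{g,k}^\cC$ is a pro-$\cC$ group. This is clear for $\cF$. For $(2)$ it follows from (C), since point-pushing maps
act unipotently on $H_1(S_{g,k+1},\F_2)$.
\end{proof}

\subsection{The hyperelliptic involution}
The next lemma is well known (cf.\ the proof of Lemma~3.7 in \cite{hyp}). It shows that (H) implies (Z).

\begin{lemma}\label{involution}With $g$, $k$, the punctures and the base point as in \textup{(Z)}, the involution $\iota$ fixes no nontrivial element of $\Pi_{g,k}^\cC$.
\end{lemma}

\begin{proof}Suppose that it fixes $\gm\neq 1$. Choose a characteristic subgroup $M$ of even index in $\Pi_{g,k}$ such that $\Pi_{g,k}/M\in\cC$ and $\gm$ is
nontrivial in this quotient. Choose $\gm'\in\Pi_{g,k}$ congruent to $\gm$ modulo $M':=[M,M]M^2$. Let $(Y,y)$ be the pointed covering given by $M$, and lift
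$\iota$ so that it fixes $y$. Then $O:=M\rtimes\langle\iota\rangle$ is the orbifold fundamental group of $Y/\iota$.

The elements $\iota$ and $\gm'\iota\gm'^{-1}$ are congruent modulo $M'$. So both lie in $O$ and have the same class in $H_1(O,\F_2)$. They are loops around
the distinct cone points $y$ and $\gm'y$. In $H_1(O,\F_2)$, the only relation among the loops around cone points and punctures is that their sum vanishes.
Hence $Y$ is closed and $\iota$ has exactly two fixed points on it. But the number of fixed points is $2\chi(Y/\iota)-\chi(Y)$, which is divisible by $4$
because $Y$ has even degree over $S_g$.
\end{proof}

\section{Automorphisms which commute with point-pushing}\label{pushing}
Let $\Sg$ be the complement of an open disc in $S_g$, for $g\geq 2$, and let $U$ be the kernel of $\GG(\Sg)\to\GG_{g,0}$. It contains $\tau$ and all the
$\phi_x$, and $U/\langle\tau\rangle$ is the point-pushing subgroup $\Pi_{g,0}$ of $\GG_{g,1}$.

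\begin{proposition}\label{centralizer}A continuous automorphism $f$ of $F^\cC$ which fixes $u$ and commutes with $U$ is conjugation by an element of $\cl{u}$.
\end{proposition}

\begin{proof}Let $a_1,b_1,\ldots,a_g,b_g$ be a standard basis of $F$, so that $u=\prod_i a_ib_ia_i^{-1}b_i^{-1}$. Put $a:=a_1$, and let $b$ be any of
$a_2,b_2,\ldots,a_g,b_g$. We need two facts about the discrete group $F$.

First, the element $\psi:=\tau\phi_a^{\pm1}$ of $U$, for the appropriate sign, acts by
\[\psi(a)=uau^{-1},\qquad\psi(b_1)=ab_1a^{-1}u^{-1},\qquad\psi(y)=aya^{-1}\quad\mbox{for }y=a_2,b_2,\ldots,a_g,b_g.\]
(One can also check directly that these formulas fix $u$ and give $\inn a$ modulo $u$, so that they define an element of $U$.)

Second, the words with even exponent sum in $b_1$ form a subgroup of index $2$. It has a basis consisting of $b_1^2$, the generators other than $b_1$, and their conjugates by $b_1$.
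In this basis we may replace $b_1ab_1^{-1}$ by $u$. By (A), the group $\cl{a,b,u}$ is therefore free pro-$\cC$ on $a,b,u$.

Since $f$ commutes with $\phi_a$ and $\phi_b$, it preserves their fixed subgroups. By Lemma~\ref{fixed}, we have $f(a)\in\Phi:=\cl{a,u}$ and
$f(b)=W(b,u)$, for some element $W$ of the free pro-$\cC$ group of rank $2$. The identity $f\psi(b)=\psi f(b)$ then reads
\begin{equation}\label{relation}
f(a)\,W(b,u)\,f(a)^{-1}=W(aba^{-1},u).
\end{equation}

We take the Fox derivative of this relation with respect to $b$. Explicitly, map $\cl{a,b,u}$ to the pro-$\cC$ group $\F_2[[\Phi]]\rtimes\Phi$ by
$a\mapsto(0,a)$, $u\mapsto(0,u)$, $b\mapsto(1,1)$. Let $\beta\in\F_2[[\cl{u}]]$ be the first coordinate of the image of $f(b)$. The endomorphism
$(\xi,s)\mapsto(\xi a,s)$ fixes the image of $u$ and sends the image of $b$ to that of $aba^{-1}$. So the first coordinate of~(\ref{relation}) is
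\begin{equation}\label{fox}
f(a)\,\beta=\beta\,a.
\end{equation}

The augmentation of $\beta$ is the exponent sum of $b$ in $W$, modulo $2$. It is nonzero, because $u$ vanishes in $H_1(F,\F_2)$ and $f(b)$ does not. Viewed as
an $\F_2$-valued measure on $\Phi$, the element $\beta$ thus has a nonempty support $X\subseteq\cl{u}$. By~(\ref{fox}), we have $f(a)X=Xa$. For $s,t\in X$, it follows that
\[s^{-1}t=(f(a)s)^{-1}(f(a)t)\in\cl{u}\cap a^{-1}\cl{u}a.\]
This intersection is trivial, since $u,a^{-1}ua,a^2$ is a basis of a subgroup of index $2$ of $\Phi$. Hence $\beta$ is a single element of $\cl{u}$, and
\begin{equation}\label{conjugate}
f(a)=\beta a\beta^{-1}.
\end{equation}

Each generator $x$, or its inverse, is the first member of some standard basis. So $f(x)=s_xxs_x^{-1}$ for some $s_x\in\cl{u}$, which is unique by the triviality of
the above intersection. For $x=b$, this gives $\beta=s_b$, and then~(\ref{conjugate}) gives $s_{a_1}=s_b$. The standard basis
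$b_1^{-1},b_1a_1b_1^{-1},a_2,\ldots,b_g$ gives $s_{b_1}=s_b$ in the same way. Thus all the $s_x$ are equal.
\end{proof}

\section{Adding a puncture}\label{adding}
Let $\Sg$ be a bordered surface, $x$ an interior point and $\Sg':=\Sg\ssm x$. Choose a collar of $\dd\Sg$ containing $x$. The homeomorphisms supported outside
the collar define a section $\sigma$ of the Birman sequence, so that
\[\GG(\Sg')=\Pi\rtimes\sigma(\GG(\Sg)),\qquad\mbox{where }\Pi:=\pi_1(\Sg,x).\]
We have $\pi_1(\Sg')=\pi_1(\Sg)*\langle t\rangle$, for a loop $t$ around $x$ inside the collar. The element $\sigma(h)$ acts as $h$ on the first factor and fixes $t$.
Therefore, for $h\in\wh\GG(\Sg)$:
\begin{equation}\label{collar}
\mbox{if $h$ acts trivially on $\pi_1(\Sg)^\cC$, then $\sigma(h)$ acts trivially on $\pi_1(\Sg')^\cC$.}
\end{equation}

For a finitely generated subgroup $\Delta$ of $\GG(\Sg)$, let $K(\Delta)$ be the kernel of the action of $\wh\Delta$ on $\pi_1(\Sg)^\cC$. Let
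$\Delta'=\Pi\rtimes\sigma(\Delta)$ be the preimage of $\Delta$ in $\GG(\Sg')$. The inclusion $R(\Delta)\subseteq K(\Delta)$ means that $\Delta$ acts through a pro-$\cC$ group.

\begin{proposition}\label{puncture}With the above notation:
\begin{enumerate}
\item If $K(\Delta)\subseteq R(\Delta)$, then $K(\Delta')\subseteq R(\Delta')$.
\item Assume \textup{(H)} in genus $g$, and let $\Sg$ have genus $g$ or $0$. If $R(\Delta)\subseteq K(\Delta)$, then $R(\Delta')\subseteq K(\Delta')$.
\end{enumerate}
\end{proposition}

\begin{proof}(i): Write an element of $K(\Delta')$ as $\gm\,\sigma(h)$, with $\gm\in\wh\Pi$ and $h\in\wh\Delta$. Filling in $x$ shows that
$h\in K(\Delta)\subseteq R(\Delta)$. By~(\ref{collar}), the element $\gm$ acts trivially as well. So $\gm\in R(\Pi)$, by (ii) of Corollary~\ref{epi} for the interior of $\Sg$.

(ii): By~(\ref{collar}), the group $\sigma(\Delta)$ acts through a pro-$\cC$ group. As $\cC$ is closed under extensions, it is enough to show the same for $\Pi$.
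In genus $g$, this follows from (H), because the inner automorphisms form a pro-$\cC$ group. In genus $0$, form the boundary connected sum of $\Sg$ with a
surface of genus $g$. Then $\pi_1(\Sg')$ becomes a free factor of a larger fundamental group, preserved by $\Pi$, and the claim follows from (A) and the genus $g$ case.
\end{proof}

\begin{corollary}\label{braids}Let $D$ be a disc with at least two punctures and $P:=\GG(D)$ its pure braid group. Then $K(P)\subseteq R(P)$, with equality if
\textup{(H)} holds.
\end{corollary}

\begin{proof}For two punctures, $P$ is generated by the boundary twist and~(\ref{tau}) applies. The general case follows by induction from Proposition~\ref{puncture}.
\end{proof}

\section{Hyperelliptic mapping class groups}\label{proofs}

\subsection{Lifting pure braids}
Let $\Sg$ be the complement in $S_g$ of a small $\iota$-invariant open disc about $w_0$, and let $F:=\pi_1(\Sg)$. For $0\leq k\leq 2g+1$, put
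$\Sg_k:=\Sg\ssm\{w_1,\ldots,w_k\}$. The quotient $D:=\Sg_{2g+1}/\iota$ is a disc with $2g+1$ punctures. Let $P:=\GG(D)$, and let $z\in P$ be the boundary twist, which is central.

Lifting homeomorphisms defines homomorphisms $s_k\colon P\to\GG(\Sg_k)$, compatible with filling in punctures. We have $s_k(z^2)=\tau$, and $s_k(z)$
becomes $\iota$ when the boundary is collapsed to $w_0$.

By the Birman--Hilden theorem (\cite{FM}, Section~9.4), for $g\geq2$ the group $\UU_{g,0}/\langle\iota\rangle$ is the mapping class group of the sphere with $2g+2$
unordered points, and for $g=1$ the group $\GG(\Sg)$ is the braid group on three strands. In both cases, an element acts trivially on $H_1(S_g,\F_2)$ exactly when it
fixes all the $w_i$ (cf.\ \cite{Arnold}). Therefore:
\begin{itemize}
\item for $g\geq 2$, the group $P$ maps onto $\UU_{g,0}(2)$;
\item for $g=1$, the map $s_0$ identifies $P$ with the preimage of $\UU_{1,1}(2)$ in $\GG(\Sg)$.
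\end{itemize}

\begin{proposition}\label{weierstrass}Assume that $g=1$ or that \textup{(Z)} holds. If $h\in\wh P$ acts trivially on $F^\cC$, then $h\in R(P)$.
\end{proposition}

\begin{proof}It is enough to show that $h$ acts trivially on $\pi_1(\Sg_{2g+1})^\cC$. Indeed, this group has index $2$ in $\pi_1(D)^\cC$, so (B) and
Corollary~\ref{braids} then give $h\in K(P)\subseteq R(P)$.

Assume (Z). Suppose that $h$ acts trivially on $\pi_1(\Sg_{k-1})^\cC$, for some $1\leq k\leq 2g+1$. Apply Section~\ref{adding} to the point $w_k$ of $\Sg_{k-1}$ and write
$s_k(h)=\gm\,\sigma(s_{k-1}(h))$, with $\gm\in\wh\Pi_{g,k}$. By~(\ref{collar}), the elements $h$ and $\gm$ act in the same way on $\pi_1(\Sg_k)^\cC$.
Since $h$ commutes with $z$, the image of $\gm$ in $\check\Pi_{g,k}^\cC$ is fixed by $\iota$, and so is trivial. By Corollary~\ref{epi}, the element $h$ acts on
$\pi_1(\Sg_k)^\cC$ as some $\tau^j$. It acts trivially on the quotient $\pi_1(\Sg_{k-1})^\cC$, so $j\in R(\Z)$ by~(\ref{tau}). Hence $h$ acts trivially on
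$\pi_1(\Sg_k)^\cC$, and we conclude by induction on $k$.

Now let $g=1$. Take $S_1={\mathbb R}^2/\Z^2$, $\iota=-1$ and $w_0=0$, and regard $\dd\Sg$ as the circle of rays at $0$. An element of $P\cong s_0(P)$ consists of a matrix
$A\in\operatorname{SL}_2(\Z)$, congruent to the identity modulo $2$, and a homotopy class of paths from the base ray to its image under $A$. It acts on both $F$
and $\pi_1(\Sg_3)$ by $A$, followed by the change of base point along this path. Multiplication by $2$ is a regular covering
$S_1\ssm\{w_0,\ldots,w_3\}\to S_1\ssm\{w_0\}$ of degree $4$, which commutes with $A$ and fixes every ray at $0$. By (A), it embeds $\pi_1(\Sg_3)^\cC$ equivariantly in $F^\cC$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
For $n\geq 1$, replace the first puncture of $S_{g,n}$ by a boundary circle, and let $\Delta_n$ be the preimage of $\UU_{g,n}(2)$ in the mapping class group of the
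resulting bordered surface. Then $\UU_{g,n}(2)=\Delta_n/\langle\tau\rangle$ and $\Delta_{n+1}=\Delta_n'$. Moreover, $\Delta_1=s_0(P)$ for $g=1$, and
$\Delta_1=U\cdot s_0(P)$ for $g\geq 2$.

\begin{proof}[Proof of \textup{(i)}]We first show that $K(\Delta_1)\subseteq R(\Delta_1)$. For $g=1$, this is Proposition~\ref{weierstrass}.

For $g\geq 2$, write an element of $K(\Delta_1)$ as $\gm\,s_0(h)$, with $\gm\in\wh U$ and $h\in\wh P$. Then $\gm$ acts as $h^{-1}$, which commutes with $z$.
By (Z), the image of $\gm$ in $\check\Pi_{g,0}^\cC$ is trivial. By Corollary~\ref{epi}, the element $\gm$ is trivial in $\Pi_{g,0}^\cC$ and acts on $F^\cC$ as a
power of $\tau=s_0(z^2)$. Moving this power to the second factor, we may assume that $\gm$ and $h$ both act trivially. Then $h\in R(P)$ by Proposition~\ref{weierstrass}.

By right exactness, $\gm=r\tau^j$ with $r\in R(U)$ and $j\in\wh\Z$. Let $\Z/p\in\cC$. Since $U$ acts trivially on $H_1(F,\Z)$, fact (C) shows that $r$ acts trivially on
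$F^{(p)}$. Hence so does $\tau^j$. By~(\ref{tau}), we have $j\in R(\Z)$, and so $\gm\in R(U)$, as required.

Proposition~\ref{puncture} now gives $K(\Delta_n)\subseteq R(\Delta_n)$ for all $n\geq 1$. By (i) of Corollary~\ref{epi}, an element of $\wh\UU_{g,n}(2)$ with
trivial outer action on $\Pi_{g,n}^\cC$ has a lift in $K(\Delta_n)$. It therefore lies in $R(\UU_{g,n}(2))$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]Assume (H). For $g\geq 2$, condition (Z) then holds by Lemma~\ref{involution}.

By Corollary~\ref{braids}, the group $P$ acts through a pro-$\cC$ group on $\pi_1(D)^\cC$, and hence on its subquotient $F^\cC$. For $g\geq 2$, so does $U$, by
(H) with $k=0$. Thus $R(\Delta_1)\subseteq K(\Delta_1)$, and Proposition~\ref{puncture} gives $R(\Delta_n)\subseteq K(\Delta_n)$ for all $n\geq 1$.
So $\check\UU_{g,n}(2)^\cC$ is a pro-$\cC$ group for $n\geq1$, and also for $n=0$, where it is a quotient of $\check\UU_{g,1}(2)^\cC$.
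Together with (i), this settles the case $n\geq 1$.

It remains to show, for $g\geq 2$, that an element of $\wh\UU_{g,0}(2)$ with trivial outer action on $\Pi_{g,0}^\cC$ lies in $R(\UU_{g,0}(2))$.
Lift it to $h\in\wh P$, and let $f$ be the automorphism of $F^\cC$ given by $h$. On $\Pi_{g,0}^\cC$, it induces an inner automorphism $\inn\gm$ which
commutes with $\iota$. By (B), we have $\iota(\gm)=\gm$, so $\gm=1$ by Lemma~\ref{involution}. Hence the class of $f$ in $\out(F^\cC)$ centralizes
$\check\Pi_{g,0}^\cC\equiv\Pi_{g,0}^\cC$.

By Corollary~\ref{epi} and~(\ref{tau}), for each $\phi\in U$ there is then a unique $e(\phi)\in\Z^\cC$ such that
\[f\phi f^{-1}=\tau^{e(\phi)}\phi\qquad\mbox{on }F^\cC.\]
The map $e$ is a homomorphism and $e(\tau)=0$, so it factors through $H_1(S_g,\Z)$. It is invariant under $z$, because $z$ commutes with $h$. But $z$ acts on
$H_1(S_g,\Z)$ as $-1$, and $\Z^\cC$ is torsion free. Thus $e=0$, that is, $f$ commutes with $U$.

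By Proposition~\ref{centralizer}, we have $f=\tau^j$ for some $j\in\wh\Z$. Then $hz^{-2j}$ acts trivially on $F^\cC$, and so lies in $R(P)$ by
Proposition~\ref{weierstrass}. It has the same image as $h$ in $\wh\UU_{g,0}(2)$, which completes the proof.
\end{proof}

\section{The case which remains open}\label{open}
Our references to \cite{CT} are to the arXiv version of April 2018. We have not been able to compare it with the journal version.

Condition (Z) is asserted there for all $\cC$, as Lemma~6.6. It is deduced from Lemma~6.7, according to which $\iota$ is self-centralizing in
$G\rtimes\langle\iota\rangle$, for every nontrivial finite quotient $G$ of $\Pi_{g,0}$ by an $\iota$-invariant subgroup.
This fails for $G=H_1(S_g,\F_2)$, on which $\iota$ acts trivially. It fails, in fact, for every $G$ of even order, since the number of elements fixed by an involution
has the same parity as $|G|$.

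Under (H), the error is harmless, because Lemma~\ref{involution} can be used instead. The proof of that lemma passes from an open subgroup $M$ to $[M,M]M^2$. For a general
class $\cC$, we do not know that this operation preserves openness in the $\cC$-congruence topology of $\Pi_{g,k}$. So we are left with:

\begin{question}Let $g\geq 2$ and $n\geq1$. Does \textup{(Z)}, or at least the conclusion of \textup{(i)} of Theorem~\ref{main}, hold for every class $\cC$ containing $\Z/2$?
In particular, does it hold for the class of finite solvable groups?
\end{question}

\end{document}
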